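\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Seshadri constants and the K\"ahler spectrum]{Seshadri constants, degenerating K\"ahler classes and the K\"ahler spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact K\"ahler manifold of dimension $n$ and let $\lambda^K_k(M,\Omega)$ be the supremum of the $k$-th Laplace eigenvalue over the K\"ahler metrics in a class $\Omega$. We prove that $\lambda_k^K(M,\Omega)\geq 4\pi k\,\eps_k^{n-1}/\Omega^n$, where $\eps_k$ is the $k$-point Seshadri constant of $\Omega$. We also give a sharp lower bound for $\lambda_1^K$ in terms of the stability threshold. We then consider the K\"ahler Friedlander--Nadirashvili invariants, which are the infima of $\lambda_k^K$ over the classes of unit volume. A criterion for their vanishing was known for Fano manifolds. We obtain one for all compact K\"ahler surfaces and all complex tori. The invariants of a surface vanish exactly when it fibres over a curve, and those of a torus exactly when it is not simple. In the remaining cases they are bounded below by a constant depending only on the dimension.
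\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M$ be a compact connected K\"ahler manifold of complex dimension $n\geq 2$. We identify a K\"ahler metric with its K\"ahler form $\omega$ and list the eigenvalues of its Laplace--Beltrami operator with multiplicities:
$$
0=\lambda_0(\omega)<\lambda_1(\omega)\leq\lambda_2(\omega)\leq\ldots
$$
All metrics in a K\"ahler class $\Omega$ have the volume $\Vol(\Omega)=\Omega^n/n!$. The \textit{K\"ahler spectrum} of $\Omega$ is the sequence
$$
\lambda^K_k(M,\Omega):=\sup_{\omega\in\Omega}\lambda_k(\omega),\qquad k\geq1.
$$

Upper bounds for these numbers go back to Bourguignon, Li and Yau \cite{BLY}, who treated $k=1$ on projective manifolds and showed that the Fubini--Study metric is a maximizer. Kokarev \cite{Kok} obtained bounds for all $k$. Yuan \cite{Yuan} has recently proved that $\lambda_k^K(M,\Omega)$ is always finite, and that it is $O(k^{1/n})$ if $M$ is projective.

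This paper is about lower bounds. In conformal geometry they are well understood. Let $\Lambda_k$ denote the supremum of the $k$-th eigenvalue over the metrics of unit volume in a conformal class of real dimension $d$. Then
\begin{equation}\label{CE}
\Lambda_k\geq k^{2/d}\Lambda_1(\mathbb S^d)
\end{equation}
by the theorems of Friedlander and Nadirashvili \cite{FN} for $k=1$ and of Colbois and El Soufi \cite{CE} for all $k$. In particular the infimum of $\Lambda_k$ over the conformal classes, known as the Friedlander--Nadirashvili invariant (see \cite{KM}), is positive. Medvedev \cite{Med} introduced its K\"ahler counterpart
$$
I^K_k(M):=\inf\{\lambda^K_k(M,\Omega)~|~\Omega\text{ is a K\"ahler class},\ \Vol(\Omega)=1\}
$$
and found that it may be zero.

\begin{theorem}[{\cite[Theorems 1.8, 1.10 and 1.11]{Med}}]\label{known}
Consider the following conditions.
\begin{enumerate}[(a)]
\item Some holomorphic map $M\to\CP^m$ has generic rank strictly between $0$ and $n$.
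\item $I^K_k(M)=0$.
\item There is a nef class $\alpha\neq0$ on $M$ with $\alpha^n=0$.
\end{enumerate}
Then (a) implies (b) and (b) implies (c). If $M$ is Fano, the three are equivalent.
\end{theorem}

Outside the Fano case this leaves the vanishing problem open, already for $n=2$. For instance, a very general quartic surface in $\CP^3$ satisfies (c) but not (a). What is missing is a substitute for \eqref{CE}. That inequality is proved by inserting spherical bubbles into small balls, whereas a K\"ahler deformation supported in a coordinate ball cannot change the volume of the ball \cite[Lemma 4.1]{Med}.

We obtain metrics with large eigenvalues in a different way, as local minimizers of a Monge--Amp\`ere functional. The simplest result of this kind involves the stability threshold $\delta(L)$ of an ample line bundle $L$, an invariant from the theory of K-stability \cite{FO,BJ}.

\begin{theorem}\label{delta}
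Let $L$ be an ample line bundle on $M$. Then
$$
\lambda_1^K(M,c_1(L))\geq4\pi\,\delta(L).
$$
\end{theorem}

\begin{remark}
The constant is optimal. For $L=\mathcal O(1)$ on $\CP^n$ both sides equal $4\pi(n+1)$ by \cite{BLY}.
\end{remark}

The threshold $\delta(L)$ is governed by the worst points of $M$. For the vanishing problem we need bounds which depend only on general points and apply to transcendental classes. The \textit{Seshadri constant} of $\Omega$ at distinct points $x_1,\ldots,x_k$ is
\begin{equation}\label{Sesh}
\eps(\Omega;x_1,\ldots,x_k):=\inf_Y\Big(\frac{\Omega^{\dim Y}\cdot Y}{\sum_j\mult_{x_j}Y}\Big)^{1/\dim Y},
\end{equation}
where $Y$ runs over the irreducible analytic subvarieties of positive dimension, including $M$, that contain at least one of the points. Let $\eps_k(\Omega)$ be the supremum of \eqref{Sesh} over all $k$-tuples. We also put
$$
\tau(\Omega):=\inf_{x\in M}\,\sup_T\,\nu(T,x),
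$$
where $T$ runs over the closed positive currents in $\Omega$ and $\nu$ is the Lelong number. Our main estimate is the following.

\begin{theorem}\label{main}
For every K\"ahler class $\Omega$ on $M$ and every $k\geq1$ one has
\begin{equation}\label{mainineq}
\lambda_k^K(M,\Omega)\geq\frac{4\pi k\,\eps_k(\Omega)^{n-1}}{\Omega^n}\geq\frac{4\pi k}{\lceil k^{1/n}\rceil^{\,n-1}}\cdot\frac{\eps_1(\Omega)^{n-1}}{\Omega^n}.
\end{equation}
Moreover,
\begin{equation}\label{tauineq}
\lambda_1^K(M,\Omega)\geq\frac{4\pi}{\tau(\Omega)}.
\end{equation}
\end{theorem}

\begin{remark}\label{compare}
The closest earlier result is \cite[Theorem 1.10]{Med}. It states that $\lambda_1^K(M,\Omega)\geq c/(\Omega\cdot\Omega_0^{n-1})$, where $\Omega_0$ is a fixed K\"ahler class and $c=c(M,\Omega_0)>0$. This bound tends to zero along every unbounded sequence of classes. It follows from \eqref{tauineq} with the explicit constant $c=4\pi\eps_1(\Omega_0)^{n-1}$, see Section~\ref{proofmain}.
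\end{remark}

Theorem~\ref{main} allows us to solve the vanishing problem for surfaces. By a \textit{fibration} of a surface $M$ we mean a holomorphic map with connected fibres onto a compact Riemann surface. Singular fibres are allowed. Let $a(\Omega)$ be the infimum, over all fibrations, of the area $\Omega\cdot F$ of a fibre $F$. If there are no fibrations, we put $a(\Omega)=+\infty$.

\begin{theorem}\label{surfaces}
Let $M$ be a compact K\"ahler surface and let $k\geq1$. Then $I_k^K(M)=0$ if and only if $M$ admits a fibration. If it does not, then
$$
I_k^K(M)\geq\sqrt6\,\pi\,\frac{k}{\lceil\sqrt k\,\rceil}.
$$
More precisely, every K\"ahler class of unit volume satisfies
\begin{equation}\label{twosided}
\frac{k}{\lceil\sqrt k\,\rceil}\min\big\{\sqrt6\,\pi,\ 2\pi a(\Omega)\big\}\leq\lambda_k^K(M,\Omega)\leq C\big(h^{1,0}(M)+1\big)k\,a(\Omega)
\end{equation}
with a universal constant $C$.
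\end{theorem}

Thus on surfaces conditions (a) and (b) of Theorem~\ref{known} are equivalent, and the quartic shows that (c) is strictly weaker. Inequality \eqref{twosided} also describes all sequences of unit volume classes $\Omega_i$ along which the spectrum collapses: $\lambda_k^K(M,\Omega_i)\to0$ if and only if $a(\Omega_i)\to0$. For such classes we can say more.

\begin{theorem}\label{fibred}
Let $f\colon M\to B$ be a fibration of a compact K\"ahler surface. Let $\Omega$ be a K\"ahler class of unit volume in which the fibres have area $a$. Then
$$
2\pi k\,a\leq\lambda_k^K(M,\Omega)\leq\Lambda_k(B)\,a\qquad\text{for }1\leq k\leq a^{-2}.
$$
The upper bound holds for all $k$.
\end{theorem}

\begin{remark}
Since $\Lambda_k(\CP^1)=8\pi k$ by \cite{KNPP}, for a rational base the two bounds differ by a factor of $4$, whatever the surface and the class. When $f$ is a submersion and the class degenerates along a fixed segment, the upper bound is asymptotically attained for each $k$ \cite[Theorem 1.9]{Med}. The new part of Theorem~\ref{fibred} is the uniform lower bound.
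\end{remark}

In higher dimensions we settle the case of complex tori. Recall that a torus is \textit{simple} if it has no complex subtori other than $0$ and itself.

\begin{theorem}\label{tori}
Let $M$ be a complex torus of dimension $n$ and let $k\geq1$. If $M$ is not simple, then $I_k^K(M)=0$. If $M$ is simple, then $I_k^K(M)$ is bounded below by a positive constant depending only on $n$.
\end{theorem}

\subsection{Discussion}

Our main tool is a variant of the Ding functional \cite{Ding} which involves $k$ measures instead of one. It is classical that the Hessian of the Ding functional at a critical point is the quadratic form of a Poincar\'e inequality. With $k$ measures, a local minimizer satisfies this inequality on a subspace of codimension $k$, which bounds $\lambda_k$ from below. The functional remains coercive for larger exponents as $k$ grows, in the spirit of Aubin's improved Moser--Trudinger inequality \cite{Aub}. Proposition~\ref{criterion} reduces coercivity to a statement about Lelong numbers, and this is where Seshadri constants enter.

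Two questions are left unanswered. First, we do not have a vanishing criterion for arbitrary $M$ of dimension $n\geq3$. Theorem~\ref{main} shows that $I_k^K(M)=0$ forces $\tau$ to be unbounded on the classes of unit volume, and we do not know whether the converse holds. Second, we do not claim that the constant in \eqref{mainineq} is optimal. The example of $\CP^n$ shows that it can be improved by a factor of at most $n+1$. We expect that this is the truth.

\begin{conjecture}
One always has $\lambda_k^K(M,\Omega)\geq4\pi(n+1)k\,\eps_k(\Omega)^{n-1}/\Omega^n$.
\end{conjecture}

For $n=1$ this formula becomes exactly \eqref{CE}.

\subsection*{Plan of the paper.} Section~\ref{analysis} contains the variational argument and the coercivity criterion. Theorem~\ref{delta} is deduced in Section~\ref{proofdelta}. Section~\ref{geometry} provides the facts about Seshadri constants that we need. Theorem~\ref{main} is proved in Section~\ref{proofmain}, the results on surfaces in Section~\ref{proofsurf} and Theorem~\ref{tori} in Section~\ref{prooftori}. Two auxiliary lemmas are proved in Section~\ref{appendix}.

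\section{Analytic background}\label{analysis}

\subsection{Pluripotential theory}

Fix a K\"ahler form $\theta\in\Omega$ and put $V=\Omega^n$. We use the normalization $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Then for every K\"ahler form $\omega$ and every real function $u$
\begin{equation}\label{grad}
n\,du\wedge d^cu\wedge\omega^{n-1}=\frac1{4\pi}|\nabla u|^2_\omega\,\omega^n .
\end{equation}
A quasi-plurisubharmonic function $\varphi$ is called $\theta$-psh if $\theta_\varphi:=\theta+dd^c\varphi\geq0$. Its Lelong number $\nu(\varphi,x)=\nu(\theta_\varphi,x)$ is the largest $\gamma$ such that $\varphi\leq\gamma\log|z|^2+O(1)$ in coordinates centred at $x$. For bounded $\varphi$ we write
$$
\MA(\varphi)=\frac{\theta_\varphi^n}{V},\qquad E(\varphi)=\frac1{(n+1)V}\sum_{j=0}^n\int_M\varphi\,\theta_\varphi^j\wedge\theta^{n-j}.
$$
The energy $E$ is non-decreasing and $E(\varphi+c)=E(\varphi)+c$. It is extended to all $\theta$-psh functions by monotonicity, and the probability measure $\MA(\varphi)$ is defined whenever $E(\varphi)>-\infty$. We endow the sets
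$$
\mathcal P=\{\varphi~\text{$\theta$-psh}~|~\sup\varphi=0\},\qquad\mathcal P_R=\{\varphi\in\mathcal P~|~E(\varphi)\geq-R\}
$$
with the $L^1$ topology. For an upper semicontinuous function $h$, let $P(h)$ be the largest $\theta$-psh function below $h$. We use the following known facts. A general reference is \cite{GZ}.

\begin{enumerate}[(F1)]
\item The sets $\mathcal P$ and $\mathcal P_R$ are compact and $E$ is upper semicontinuous. For all $\beta>0$ and $p<\infty$ the map $\varphi\mapsto e^{-\beta\varphi}$ is continuous from $\mathcal P_R$ to $L^p$ \cite{BBGZ}. Every $\theta$-psh function is a decreasing limit of smooth ones, and $E$ is continuous along decreasing sequences.

\item Bounded $\theta$-psh functions $\varphi,\psi$ satisfy the concavity inequality and the comparison principle:
$$
E(\psi)-E(\varphi)\geq\int_M(\psi-\varphi)\MA(\psi),\qquad\int_{\{\psi<\varphi\}}\MA(\varphi)\leq\int_{\{\psi<\varphi\}}\MA(\psi).
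$$

\item If $h$ is continuous, then so is $P(h)$, and $\MA(P(h))$ is carried by $\{P(h)=h\}$. If $E(\varphi)>-\infty$ and $u$ is continuous, then $s\mapsto E(P(\varphi+su))$ has derivative $\int_Mu\MA(\varphi)$ at $s=0$ \cite{BB,BBGZ}.

\item If $E(\varphi)>-\infty$ and $\MA(\varphi)$ has a density in $L^2$, then $\varphi$ is continuous (\cite{Kol}, together with the uniqueness of finite energy solutions). A bounded $\theta$-psh solution of $\theta_\varphi^n=e^{-\beta\varphi+f}\theta^n$ with smooth $f$ is smooth \cite{ST}.

\item If $\psi\in\mathcal P$ and $\beta\nu(\psi,x)<1$, then there are neighbourhoods $U$ of $x$ and $\mathcal U$ of $\psi$ in $\mathcal P$ such that $\int_Ue^{-\beta\psi'}\theta^n$ is bounded for $\psi'\in\mathcal U$. This is Skoda's theorem combined with \cite[Theorem 0.2]{DK}.
\end{enumerate}

\subsection{Coercivity and eigenvalues}

Let $\beta>0$ and let $\mu_1,\ldots,\mu_k$ be probability measures on $M$ with smooth non-negative densities. The densities may vanish on open sets. Consider the functional
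$$
\mathcal D(\varphi)=-E(\varphi)-\frac1{\beta k}\sum_{j=1}^k\log\int_Me^{-\beta\varphi}d\mu_j ,
$$
which is unchanged when a constant is added to $\varphi$. We call $\mathcal D$ \textit{coercive} if there are $c,C>0$ such that
\begin{equation}\label{coercive}
\mathcal D(\varphi)\geq-cE(\varphi)-C\qquad\text{for all continuous }\varphi\in\mathcal P.
\end{equation}

\begin{proposition}\label{eigen}
If $\mathcal D$ is coercive, then there is a smooth K\"ahler form $\omega\in\Omega$ with $\lambda_k(\omega)\geq4\pi\beta$.
\end{proposition}

\begin{proof}
By (F1) and monotone convergence, \eqref{coercive} holds for all $\varphi\in\mathcal P$ of finite energy. Choose $R>1$ with $c(R-1)-C\geq2$. For $0<\eta<1$ let $\mathcal D_\eta$ be the functional associated with the measures
$$
\mu_j^\eta=(1-\eta)\mu_j+\eta\,\theta^n/V,
$$
whose densities are positive. On $\mathcal P_R$ the integrals of $e^{-\beta\varphi}$ against $\mu_j$ and $\theta^n/V$ lie between $1$ and a constant. Hence we can fix $\eta$ such that $|\mathcal D_\eta-\mathcal D|\leq1$ on $\mathcal P_R$.

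By (F1), $\mathcal D_\eta$ attains its minimum over $\mathcal P_R$ at some $\varphi$. We have $\mathcal D_\eta(\varphi)\leq\mathcal D_\eta(0)=0$, so $\mathcal D(\varphi)\leq1$ and $-E(\varphi)<R-1$. If $\psi$ is $\theta$-psh and $\varphi-\frac12\leq\psi\leq\varphi+\frac12$, then $\psi-\sup\psi\in\mathcal P_R$, and therefore
\begin{equation}\label{locmin}
\mathcal D_\eta(\psi)\geq\mathcal D_\eta(\varphi).
\end{equation}
Let $m_j$ be the probability measure proportional to $e^{-\beta\varphi}\mu_j^\eta$.

\textbf{Claim.} The form $\omega=\theta_\varphi$ is smooth and K\"ahler, and $\omega^n/V=\frac1k\sum_jm_j$.

This is the standard argument of \cite{BBGZ}. Let $u$ be continuous. The function $P(\varphi+su)$ lies below $\varphi+su$ and differs from $\varphi$ by at most $|s|\sup|u|$. So for small $s$ inequality \eqref{locmin} gives
$$
-E(P(\varphi+su))-\frac1{\beta k}\sum_j\log\int_Me^{-\beta(\varphi+su)}d\mu_j^\eta\geq\mathcal D_\eta(P(\varphi+su))\geq\mathcal D_\eta(\varphi),
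$$
with equality at $s=0$. Differentiating the left hand side by (F3) we obtain $\MA(\varphi)=\frac1k\sum_jm_j$. This equation has the form $\theta_\varphi^n=e^{-\beta\varphi+f}\theta^n$ with smooth $f$. By (F1) and (F4) the function $\varphi$ is smooth. The form $\theta_\varphi$ is semipositive with positive determinant, hence K\"ahler. The claim is proved.

Now let $u$ be smooth. For small $s$ the function $\varphi+su$ is $\theta$-psh, so \eqref{locmin} and \eqref{grad} yield
$$
0\leq\frac{d^2}{ds^2}\Big|_{s=0}\mathcal D_\eta(\varphi+su)=\frac1{4\pi}\int_M|\nabla u|_\omega^2\frac{\omega^n}V-\frac\beta k\sum_j\Big[\int_Mu^2dm_j-\Big(\int_Mu\,dm_j\Big)^2\Big].
$$
The span of the first $k+1$ eigenfunctions of $\omega$ contains a function $u\neq0$ with $\int u\,dm_j=0$ for $j=1,\ldots,k$. For this function the claim gives
$$
4\pi\beta\int_Mu^2\omega^n\leq\int_M|\nabla u|^2_\omega\,\omega^n\leq\lambda_k(\omega)\int_Mu^2\omega^n .
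$$
\end{proof}

\subsection{A criterion in terms of Lelong numbers}

For $\psi\in\mathcal P$ put
$$
w(\psi)=\frac1V\int_{\{\psi<0\}}\theta^n .
$$
An $L^1$-convergent sequence has a subsequence converging almost everywhere, so $w$ is lower semicontinuous on $\mathcal P$ by Fatou's lemma. The next lemma is one half of the formula for the energy in terms of envelopes, familiar from the theory of geodesics in the space of K\"ahler potentials (cf.\ \cite{RW}). We give a direct proof.

\begin{lemma}\label{layer}
Let $\varphi\in\mathcal P$ be continuous and put $\psi_s=P(\min\{0,\varphi+s\})$ for $s\geq0$. Then $\psi_s\in\mathcal P$ and
$$
\int_0^\infty w(\psi_s)\,ds\leq-E(\varphi).
$$
\end{lemma}

\begin{proof}
The functions $\psi_s$ are continuous and non-decreasing in $s$. We have $\psi_0=\varphi$ and $\psi_s=0$ for large $s$. In particular $\psi_s\in\mathcal P$. Let $h>0$. By (F3), at $\MA(\psi_{s+h})$-almost every point of $\{\psi_{s+h}<0\}$ one has $\psi_{s+h}=\varphi+s+h\geq\psi_s+h$. The two inequalities of (F2) then give
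$$
E(\psi_{s+h})-E(\psi_s)\geq h\int_{\{\psi_{s+h}<0\}}\MA(\psi_{s+h})\geq h\,w(\psi_{s+h}).
$$
We sum over $s=0,h,2h,\ldots$ and use that $w(\psi_s)$ is non-increasing in $s$. This yields $-E(\varphi)\geq\int_h^\infty w(\psi_s)\,ds$, and it remains to let $h\to0$.
\end{proof}

\begin{proposition}\label{criterion}
Let $x_1,\ldots,x_k\in M$, $t>0$ and $0<q<1$. Suppose that
\begin{equation}\label{hall}
\#\{j~|~\nu(\psi,x_j)\geq t\}\leq qk\,w(\psi)\qquad\text{for all }\psi\in\mathcal P.
\end{equation}
Then $\lambda_k^K(M,\Omega)\geq4\pi/t$.
\end{proposition}

\begin{proof}
Put $\beta=1/t$ and fix $q'\in(q,1)$.

\textbf{Claim.} There are probability measures $\mu_1,\ldots,\mu_k$ with smooth densities and a constant $A\geq1$ such that
\begin{equation}\label{bad}
\#\Big\{j~\Big|~\int_Me^{-\beta\psi}d\mu_j>A\Big\}\leq q'k\,w(\psi)\qquad\text{for all }\psi\in\mathcal P.
\end{equation}

Fix $\psi\in\mathcal P$ and let $S$ be the set of indices on the left of \eqref{hall}. By (F5) there are a neighbourhood $\mathcal U$ of $\psi$ and a radius $r>0$ such that, for $j\notin S$, the integrals $\int_{B(x_j,r)}e^{-\beta\psi'}\theta^n$ are bounded over $\psi'\in\mathcal U$. After shrinking $\mathcal U$ we also have $\#S\leq q'k\,w(\psi')$ on $\mathcal U$. This is trivial if $S$ is empty. Otherwise $\#S<q'k\,w(\psi)$, and we use the lower semicontinuity of $w$. Finitely many of these neighbourhoods cover $\mathcal P$. Let $r$ be the least of the corresponding radii. Then \eqref{bad} holds for large $A$, provided that each $\mu_j$ is supported in $B(x_j,r)$. The claim is proved.

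We show that the functional $\mathcal D$ of these measures is coercive. Let $\varphi\in\mathcal P$ be continuous, let $\psi_s$ be as in Lemma~\ref{layer} and put
$$
s_j=\inf\Big\{s\geq0~\Big|~\int_Me^{-\beta\psi_s}d\mu_j\leq A\Big\}<\infty .
$$
Since $\varphi\geq\psi_s-s$, we have $\int e^{-\beta\varphi}d\mu_j\leq Ae^{\beta s_j}$. By \eqref{bad} and Lemma~\ref{layer},
$$
\sum_js_j=\int_0^\infty\#\{j~|~s<s_j\}\,ds\leq q'k\int_0^\infty w(\psi_s)\,ds\leq-q'kE(\varphi).
$$
Hence $\mathcal D(\varphi)\geq-(1-q')E(\varphi)-\beta^{-1}\log A$, and Proposition~\ref{eigen} applies.
\end{proof}

\section{Proof of Theorem \ref{delta}}\label{proofdelta}

For a K\"ahler class $\Omega$ let $\delta^A(\Omega)$ be the supremum of the numbers $\beta>0$ for which the integral $\int_Me^{-\beta(\varphi-E(\varphi))}\theta^n$ is bounded over all smooth K\"ahler potentials $\varphi$. Such a bound extends to continuous $\theta$-psh functions by approximation. Zhang \cite{Zha} proved that $\delta^A(c_1(L))=\delta(L)$ for ample $L$. So it suffices to show that $\lambda_1^K(M,\Omega)\geq4\pi\delta^A(\Omega)$ for every K\"ahler class.

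Let $0<\beta<\beta'<\delta^A(\Omega)$. By (F5) and the compactness of $\mathcal P\times M$ there is $\alpha\in(0,\beta)$ such that $\int_Me^{-\alpha\varphi}\theta^n$ is bounded on $\mathcal P$. Write $\beta=(1-s)\alpha+s\beta'$ with $0<s<1$. H\"older's inequality gives
$$
\log\int_Me^{-\beta\varphi}\frac{\theta^n}V\leq C-s\beta'E(\varphi)
$$
for all continuous $\varphi\in\mathcal P$. Since $s\beta'<\beta$, the functional $\mathcal D$ with $k=1$ and $\mu_1=\theta^n/V$ is coercive. By Proposition~\ref{eigen} we get $\lambda_1^K(M,\Omega)\geq4\pi\beta$. Letting $\beta\to\delta^A(\Omega)$ finishes the proof. \qed

\section{Geometric background}\label{geometry}

\subsection{Seshadri constants}

Definition \eqref{Sesh} shows that the Seshadri constant does not decrease when some of the points are dropped. Taking $Y=M$ we also see that
\begin{equation}\label{trivial}
k\,\eps(\Omega;x_1,\ldots,x_k)^n\leq V.
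\end{equation}
Let $b\colon\widetilde M\to M$ be the blow-up of $x_1,\ldots,x_k$, with exceptional divisors $D_j$.

\begin{proposition}[\cite{DP}]\label{DPprop}
The class $b^*\Omega-\sigma\sum_j[D_j]$ is K\"ahler for $0<\sigma<\eps(\Omega;x_1,\ldots,x_k)$.
\end{proposition}

Indeed, this class is K\"ahler for small $\sigma>0$. Its $p$-th power is positive on every $p$-dimensional subvariety of $D_j$, and equals $\Omega^p\cdot Y-\sigma^p\sum_j\mult_{x_j}Y$ on the strict transform of a $p$-dimensional subvariety $Y$. By the theorem of Demailly and P\u aun, the K\"ahler cone is a connected component of the set of classes for which all these numbers are positive.

The next lemma is a K\"ahler version of an inequality that is well known for line bundles (see \cite{RR} and the references there). Its proof is postponed to Section~\ref{appendix}.

\begin{lemma}\label{grid}
One has $\eps_k(\Omega)\geq\eps_1(\Omega)/\lceil k^{1/n}\rceil$.
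\end{lemma}

\subsection{Lelong numbers and volume}

We need the following fact about contact sets, which is also proved in Section~\ref{appendix} (cf.\ \cite{DT}).

\begin{lemma}\label{contact}
If $\psi\in\mathcal P$ and $G=\{\psi=0\}$, then $\theta_\psi\geq\mathbf 1_G\,\theta$ as currents.
\end{lemma}

It leads to the estimate that will give \eqref{hall}. The proof uses Yau's theorem in the same way as the proofs of the Khovanskii--Teissier inequalities by Demailly \cite{Dem93} and Boucksom \cite{Bou}.

\begin{proposition}\label{loss}
Let $0<\sigma<\eps(\Omega;x_1,\ldots,x_m)$ and $t\geq\sigma$. If $\psi\in\mathcal P$ and $\nu(\psi,x_j)\geq t$ for $j=1,\ldots,m$, then
$$
V\,w(\psi)\geq m\,t\,\sigma^{n-1}.
$$
\end{proposition}

\begin{proof}
Put $G=\{\psi=0\}$, $g=\int_G\theta^n$ and $W=V-mt\sigma^{n-1}$. We have to show that $g\leq W$. Blow up the $m$ points. The class $\gamma=b^*\Omega-\sigma\sum[D_j]$ is K\"ahler by Proposition~\ref{DPprop}. The generic Lelong number of $b^*\theta_\psi$ along $D_j$ is $\nu(\psi,x_j)$, so the current $T=b^*\theta_\psi-t\sum[D_j]$ is positive. One computes
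$$
[T]\cdot\gamma^{n-1}=W,\qquad\gamma^n=V-m\sigma^n\geq W.
$$
In particular $W\geq0$, and we may assume that $g>0$.

The set $G$ contains none of the points $x_j$, so we regard it as a subset of $\widetilde M$. By Yau's theorem \cite{Yau} there are K\"ahler forms $\omega_i\in\gamma$ whose volume forms $\omega_i^n$ converge in $L^1$ to $(\gamma^n/g)\mathbf 1_G\,\theta^n$. Lemma~\ref{contact} and the inequality of arithmetic and geometric means give
$$
W=\int_{\widetilde M}T\wedge\omega_i^{n-1}\geq\int_G\theta\wedge\omega_i^{n-1}\geq\int_G\Big(\frac{\omega_i^n}{\theta^n}\Big)^{\frac{n-1}n}\theta^n .
$$
In the limit we get $W\geq(\gamma^n)^{\frac{n-1}n}g^{\frac1n}>0$. Since $\gamma^n\geq W$, it follows that $g\leq W$.
\end{proof}

\subsection{Surfaces}

Let $n=2$. We use the Hodge index theorem in the following form: if $\alpha,\alpha'$ are real $(1,1)$-classes with non-negative squares and non-negative products with $\Omega$, then $\alpha\cdot\alpha'\geq(\alpha^2\,\alpha'^2)^{1/2}$.

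Nakamaye \cite{Nak03} and Hwang and Keum \cite{HK} showed that an ample line bundle with a small Seshadri constant produces a fibration. The same holds for K\"ahler classes, by the same kind of argument.

\begin{lemma}\label{onepoint}
On a compact K\"ahler surface one has $\eps_1(\Omega)\geq\min\{a(\Omega),\sqrt{3V/4}\}$.
\end{lemma}

\begin{proof}
We find a point $x$ such that every irreducible curve $\Gamma$ through $x$, with $m=\mult_x\Gamma$, satisfies one of two conditions:
\begin{enumerate}[(i)]
\item $\Gamma^2\geq\frac34m^2$;
\item $m=1$ and $\Gamma$ is cohomologous to a fibre of some fibration.
\end{enumerate}
This suffices. In case (i) we have $\Omega\cdot\Gamma\geq m\sqrt{3V/4}$ by the Hodge index theorem, and in case (ii) we have $\Omega\cdot\Gamma\geq a(\Omega)$. The subvariety $Y=M$ contributes $\sqrt V$ to \eqref{Sesh}.

\textbf{Non-projective surfaces.} If the algebraic dimension is $0$, then $M$ contains only finitely many curves. If it is $1$, then $M$ has an elliptic fibration and every irreducible curve lies in a fibre (see \cite[Chapters IV and VI]{BHPV}). In the first case we take $x$ on no curve, and in the second on a smooth fibre.

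\textbf{Projective surfaces.} For each $m$, the pairs $(\Gamma,y)$ with $\Gamma$ reduced and irreducible and $\mult_y\Gamma\geq m$ form countably many irreducible algebraic families. Choose $x$ outside the images of all those families for which the map $(\Gamma,y)\mapsto y$ is not dominant. Then every irreducible curve through $x$ moves in a non-trivial one-parameter family of irreducible curves, each having a point of multiplicity at least $m$.

If $m\geq2$, such a family satisfies $\Gamma^2\geq m(m-1)+1$. This is Xu's refinement \cite{Xu} of the inequality of Ein and Lazarsfeld \cite{EL}, and it implies (i). If $m=1$, then either $\Gamma^2\geq1$ and (i) holds, or $\Gamma^2=0$ and the curves of the family are pairwise disjoint. By \cite[Theorem 2.1]{Tot}, three disjoint connected effective divisors with proportional cohomology classes are rational multiples of fibres of a fibration. Then every curve of the family has zero intersection with a fibre, and so lies in a fibre. All but finitely many fibres are smooth, so (ii) holds.
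\end{proof}

\begin{lemma}\label{manypoints}
Let $F$ be a fibre of a fibration of a compact K\"ahler surface and let $a=\Omega\cdot F$. If $2ka^2\leq V$, then $\eps_k(\Omega)\geq a$.
\end{lemma}

\begin{proof}
An irreducible curve of negative self-intersection is determined by its cohomology class, so there are at most countably many of them. Choose $x_1,\ldots,x_k$ off these curves and on distinct smooth fibres. Let $\Gamma$ be an irreducible curve through one of the points. If $\Gamma$ lies in a fibre, it is one of the $k$ smooth fibres and contributes $a$ to \eqref{Sesh}. Otherwise $\mult_{x_j}\Gamma\leq F\cdot\Gamma$ for each $j$. The class $\alpha=\Omega-\frac V{2a}[F]$ satisfies $\alpha^2=0$ and $\alpha\cdot\Omega>0$. Since $\Gamma^2\geq0$, we get $\alpha\cdot\Gamma\geq0$. Hence
$$
\Omega\cdot\Gamma\geq\frac V{2a}\,F\cdot\Gamma\geq\frac V{2ak}\sum_j\mult_{x_j}\Gamma\geq a\sum_j\mult_{x_j}\Gamma .
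$$
Finally, $Y=M$ contributes $\sqrt{V/k}>a$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{Inequality \eqref{mainineq}}
Take distinct points $x_1,\ldots,x_k$ and numbers
$$
0<\sigma<\eps(\Omega;x_1,\ldots,x_k),\qquad t>\frac V{k\sigma^{n-1}}.
$$
Then $t>\sigma$ by \eqref{trivial}. Let $\psi\in\mathcal P$ and suppose that $\nu(\psi,x_j)\geq t$ at exactly $m$ of the points. Proposition~\ref{loss}, applied to these $m$ points, gives
$$
m\leq qk\,w(\psi),\qquad\text{where }q=\frac V{kt\sigma^{n-1}}<1.
$$
By Proposition~\ref{criterion} we have $\lambda_k^K(M,\Omega)\geq4\pi/t$. Optimizing over $t$, $\sigma$ and the points yields the first inequality in \eqref{mainineq}. The second one follows from Lemma~\ref{grid}.

\subsection{Inequality \eqref{tauineq}}
If $t>\tau(\Omega)$, then there is a point $x$ with $\nu(\psi,x)<t$ for all $\psi\in\mathcal P$. So \eqref{hall} holds with $k=1$, and $\lambda_1^K(M,\Omega)\geq4\pi/t$. Letting $t\to\tau(\Omega)$ proves the theorem. \qed

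\begin{remark}
Let us justify the last assertion of Remark~\ref{compare}. Blow up a point $x$, with exceptional divisor $D$. If $0<\sigma<\eps(\Omega_0;x)$ and $\psi\in\mathcal P$, then
$$
0\leq\big(b^*\Omega-\nu(\psi,x)[D]\big)\cdot\big(b^*\Omega_0-\sigma[D]\big)^{n-1}=\Omega\cdot\Omega_0^{n-1}-\nu(\psi,x)\sigma^{n-1}.
$$
Hence $\tau(\Omega)\,\eps_1(\Omega_0)^{n-1}\leq\Omega\cdot\Omega_0^{n-1}$.
\end{remark}

\section{Proofs of Theorems \ref{surfaces} and \ref{fibred}}\label{proofsurf}

In this section $n=2$ and $\Vol(\Omega)=1$, so that $V=2$.

\begin{proof}[Proof of Theorem~\ref{fibred}]
\textbf{Lower bound.} If $k\leq a^{-2}$, then $\eps_k(\Omega)\geq a$ by Lemma~\ref{manypoints}. So \eqref{mainineq} gives $\lambda_k^K(M,\Omega)\geq2\pi ka$.

\textbf{Upper bound.} We pull back test functions from the base, as in the proof of \cite[Theorem 1.2]{Med}. Let $\omega\in\Omega$ be a K\"ahler form. The probability measure $\mu=f_*(\omega^2/2)$ is smooth away from the finitely many critical values of $f$. If $\omega_B$ is an area form on $B$ so small that $f^*\omega_B\leq\omega$, then $\mu\geq\frac a2\omega_B$. Hence there are smooth conformal metrics $h$ on $B$ whose area measures are at most $\mu$ and whose total areas are arbitrarily close to $1$. For $u\in C^\infty(B)$, formula \eqref{grad} and integration over the fibres give
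$$
\int_M|\nabla(u\circ f)|_\omega^2\,\frac{\omega^2}2=a\int_B|\nabla u|_h^2\,dv_h,\qquad\int_M(u\circ f)^2\,\frac{\omega^2}2\geq\int_Bu^2dv_h .
$$
By the min-max principle, $\lambda_k(\omega)\leq a\lambda_k(B,h)\leq a\Lambda_k(B)/\operatorname{Area}(h)$. It remains to let $\operatorname{Area}(h)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surfaces}]
By Lemma~\ref{onepoint} we have $\eps_1(\Omega)\geq\min\{a(\Omega),\sqrt{3/2}\}$. Together with \eqref{mainineq} this gives the lower bound in \eqref{twosided}, and hence the stated bound for $I_k^K(M)$ when there is no fibration.

Let $f\colon M\to B$ be a fibration. Pull-back of holomorphic $1$-forms is injective, so the genus of $B$ is at most $h^{1,0}(M)$. Korevaar's inequality \cite{Kor} states that $\Lambda_k(B)\leq C(\operatorname{genus}(B)+1)k$ with a universal $C$. Thus the upper bound in \eqref{twosided} follows from Theorem~\ref{fibred}.

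Finally, let $F$ be a fibre of $f$ and $a=\Omega\cdot F$. The classes $(1+sa)^{-1/2}(\Omega+s[F])$, $s>0$, are K\"ahler and have unit volume. The area of $F$ in these classes tends to $0$ as $s\to\infty$. Therefore $I_k^K(M)=0$, in agreement with Theorem~\ref{known}.
\end{proof}

\section{Proof of Theorem \ref{tori}}\label{prooftori}

\subsection{Simple tori}

By \eqref{tauineq} and scaling, it is enough to bound $\tau(\Omega)$ in terms of $n$ for all classes with $\Omega^n=1$. For ample classes, results of this type go back to Nakamaye \cite{Nak96}. Let $\theta$ be the flat form in $\Omega$ and put $\deg Y=\Omega^{\dim Y}\cdot Y$. Thus points and $M$ itself have degree $1$.

\begin{lemma}\label{degree}
There is $\kappa\in(0,1]$, depending only on $n$, such that $\deg Y\geq\kappa$ for every irreducible subvariety $Y$ of a simple torus $M$.
\end{lemma}

\begin{proof}
Let $Y,Y'$ be irreducible subvarieties of dimensions $d,d'$.

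\textbf{Claim 1.} One has $\dim(Y+Y')=\min\{d+d',n\}$.

This is known (see \cite{Deb}), and we recall the argument. Suppose that $Z=Y+Y'$ has smaller dimension and let $z$ be a smooth point of $Z$. The set $Y\cap(z-Y')$ is a fibre of the addition map, so it has an irreducible component $X$ of positive dimension. For $y\in X$ the variety $y+z-X$ lies in $Z$ and passes through $z$. Hence $T_yX\subset T_zZ$ at all smooth points $y$ of $X$. So some non-zero holomorphic $1$-form on $M$ vanishes on $X$. It then vanishes on the subtorus generated by $X-X$, which contradicts simplicity.

\textbf{Claim 2.} There is an irreducible subvariety $Y''$ with $\dim Y''\equiv d+d'\pmod n$ and $\deg Y''\leq C_n\deg Y\deg Y'$, where $C_n$ depends only on $n$.

If $d+d'\leq n$, take $Y''=Y+Y'$. The addition map $M\times M\to M$ is $\sqrt2$-Lipschitz, which gives the bound on the degree. Let $d+d'>n$. Then $Y-Y'=M$ by Claim 1. So for general $z$ the intersection $Y\cap(Y'+z)$ is non-empty and of pure dimension $d+d'-n$. Each of its components $Y''$ satisfies $\deg Y''\leq[Y]\cdot[Y']\cdot\Omega^{d+d'-n}$. Averaging over translations, we represent $[Y]$ and $[Y']$ by constant positive forms. The norm of a positive form is controlled by its trace. Since $\Omega^n=1$, the two norms are at most dimensional multiples of $\deg Y$ and $\deg Y'$. The claim follows.

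Starting from $Y$ and applying Claim 2 with $Y'=Y$ a total of $n-1$ times, we reach a subvariety whose dimension is divisible by $n$. It is a point or $M$. Hence $1\leq C_n^{n-1}(\deg Y)^n$.
\end{proof}

Let $T\in\Omega$ be a closed positive current and let $X_c=\{x~|~\nu(T,x)\geq c\}$ for $c>0$. These sets are analytic by Siu's theorem. Put $t_p=\inf\{c>0~|~\codim X_c\geq p\}$, so that
$$
0=t_1\leq t_2\leq\ldots\leq t_{n+1}=\max_x\nu(T,x).
$$
We use Demailly's self-intersection inequality \cite[Theorem 1.7]{Dem92}. On a flat manifold it implies the following: if $t_p<c<t_{p+1}$ and $Y$ is a component of $X_c$ of codimension $p$, then
$$
(c-t_1)\cdots(c-t_p)\deg Y\leq\Omega^n=1.
$$
Such a component exists for every $c$ in this interval. By Lemma~\ref{degree} we obtain $(t_{p+1}-t_p)^p\leq1/\kappa$ for $p=1,\ldots,n$. Hence $t_{n+1}\leq n/\kappa$, and so $\tau(\Omega)\leq n/\kappa$. After rescaling to unit volume, \eqref{tauineq} gives
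$$
I_k^K(M)\geq I_1^K(M)\geq\frac{4\pi\kappa}{n\,(n!)^{1/n}}.
$$

\subsection{Non-simple tori}

Let $f\colon M\to Z$ be the quotient by a proper non-zero subtorus. The torus $Z$ need not be algebraic, so Theorem~\ref{known} does not always apply. Instead we run the argument of \cite{Kok} and \cite[Theorem 1]{Yuan} on $Z$.

Let $\eta$ be a flat K\"ahler form on $Z$ and put $\Omega_s=f^*[\eta]+s\Omega$ for $s>0$. Take a K\"ahler form $\omega\in\Omega_s$. Then $S=f_*\omega^{n-1}$ is a closed positive form of bidimension $(1,1)$ on $Z$, and $\int_ZS\wedge\eta\leq\Omega_s^n$. Lelong's monotonicity formula gives
\begin{equation}\label{lelong}
\int_{B(y,r)}S\wedge\eta\leq Cr^2\,\Omega_s^n\qquad\text{for all }y\in Z,\ r>0.
\end{equation}
Here and below the constants depend only on $n$ and $(Z,\eta)$.

Apply \cite[Theorem 1.1]{GNY} to the non-atomic measure $f_*\omega^n$. It provides $k+1$ annuli $\{r_i\leq\operatorname{dist}(\cdot,y_i)<R_i\}$, each of measure at least $c\,\Omega_s^n/(k+1)$, whose doubles $\{r_i/2\leq\operatorname{dist}(\cdot,y_i)<2R_i\}$ are disjoint. Let $u_i$ be the function which equals $1$ on the $i$-th annulus, vanishes outside its double and is linear in the distance in between. By \eqref{grad} and \eqref{lelong},
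$$
\int_M|\nabla(u_i\circ f)|_\omega^2\,\omega^n=4\pi n\int_Zdu_i\wedge d^cu_i\wedge S\leq C\,\Omega_s^n .
$$
Hence $\lambda_k^K(M,\Omega_s)\leq C(k+1)$ for all $s$. Since $\Omega_s^n\to0$ as $s\to0$, rescaling to unit volume shows that $I_k^K(M)=0$. \qed

\section{Appendix}\label{appendix}

\subsection{Proof of Lemma \ref{grid}}

Let $x\in M$, $0<\sigma'<\sigma<\eps(\Omega;x)$ and $d=\lceil k^{1/n}\rceil$. Push forward to $M$ a K\"ahler form given by Proposition~\ref{DPprop}. We obtain a closed positive current in $\Omega$ which is smooth off $x$ and has a potential $u=\sigma\log|z|^2+O(1)$ near a coordinate ball $\{|z|\leq1\}$ centred at $x$. For $r\geq0$ put
$$
v_r=\frac{\sigma'}d\log\sum_{i=1}^n|z_i^d-r^d|^2-A,
$$
where $A$ is so large that $v_0<u$ on $\{|z|=1\}$. Since $\sigma'<\sigma$, there is $\rho\in(0,1)$ with $v_0>u$ on $\{|z|=\rho\}$. Both inequalities persist for $v_r$ if $r>0$ is small. Replace $u$ by $v_r$ on $\{|z|\leq\rho\}$ and by $\max\{u,v_r\}$ on $\{\rho\leq|z|\leq1\}$.

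This gives a closed positive current $T\in\Omega$ whose potentials are continuous outside $d^n$ points $x_j$, with $\nu(T,x_j)=\sigma'/d$. Let $Y$ be a subvariety of dimension $p$. Since the poles are isolated, the positive measure $T^p\wedge[Y]$ is well defined and has total mass $\Omega^p\cdot Y$. By the comparison theorem for Lelong numbers, its mass at $x_j$ is at least $(\sigma'/d)^p\mult_{x_j}Y$ (see \cite[Chapter III]{DemB}). So the Seshadri constant at these $d^n\geq k$ points is at least $\sigma'/d$, and the lemma follows. \qed

\subsection{Proof of Lemma \ref{contact}}

The singular part of $\theta_\psi$ with respect to Lebesgue measure is positive, and so is the absolutely continuous part. Hence it suffices to show that the density $H$ of the absolutely continuous part of $dd^c\psi$ vanishes almost everywhere on $G$.

We work in a chart. Almost every $x\in G$ is a density point of $G$ at which the total variation of $dd^c\psi-H(x)$ on $B(x,r)$ is $o(r^{2n})$. For such $x$ put $\psi_r(y)=r^{-2}\psi(x+ry)$. Then $dd^c\psi_r\to H(x)$ weakly as $r\to0$. On the other hand, for a fixed constant $C$ the functions $\psi_r+C|y|^2$ are plurisubharmonic, locally uniformly bounded above and zero at the origin. So the family $\psi_r$ is relatively compact in $L^1_{loc}$. As $x$ is a density point of $G$, we have $\psi_r\to0$ locally in measure. Therefore $\psi_r\to0$ in $L^1_{loc}$, and $H(x)=0$. \qed

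\end{document}
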